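\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tw}{\mathbf{t}'}
\newcommand{\ov}{\overline}

\title{Maximum subword complexity of overlap-free words:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shallit and Shur showed that no infinite overlap-free binary word has more factors of any length than the twisted Thue-Morse word, and that only this word and its complement attain the bound at every length. We prove their theorem from the definitions, by observing that\\
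-- once the first letter of each word is deleted, the bound follows by induction on the length;\\
-- uniqueness follows from a parity argument, which needs equality only at the lengths $5,9,17,33,\ldots$.
\end{abstract}

\section{Introduction}

Forbidding repetitions in an infinite word restricts its \emph{subword complexity}, the number of its distinct factors of each length. For binary words, the strongest restriction on powers that an infinite word can satisfy is to be \emph{overlap-free}, and the classical example is the Thue-Morse word \cite{Thue}. Shallit and Shur \cite{SS} determined the extreme complexities in this class. The minimum belongs to the Thue-Morse word. The maximum belongs to the \emph{twisted} Thue-Morse word $\tw$, and to no other word except its complement. This note gives a new proof of the result on the maximum, stated below as Theorem~\ref{t:main}.

The proof in \cite{SS}, the only earlier one known to us, compares an arbitrary overlap-free word with the Thue-Morse word. It quotes the Restivo-Salemi factorization and Shur's classification of the minimal forbidden words of the Thue-Morse language. An induction then bounds the positions at which these forbidden words can occur, and a four-step argument matches the extra special factors of the given word with those of $\tw$. (All comments on the details of \cite{SS} refer to its arXiv version.)

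Our proof uses no forbidden-word classification, no special factors, and no facts about the Thue-Morse word. It quotes no results and needs no computer. The idea is to bound the complexity of a word \emph{with its first letter removed}. This quantity obeys a recursive inequality, and for $\tw$ the inequality is an equality.

The auxiliary tools are old, and we prove them only to keep the argument complete. Lemma~\ref{l:parent} combines the factorization of Restivo and Salemi \cite{RS} with an observation of Allouche, Currie, and Shallit \cite{ACS}; both are recalled in \cite{Sh11}. Lemma~\ref{l:count} is the usual device for counting Thue-Morse factors, a problem solved by Brlek \cite{Br} and by de Luca and Varricchio \cite{dLV}. Lemma~\ref{l:free} is known \cite{Sh11}, and its proof follows the classical pattern. Keeping track of one-letter left extensions during an induction is a technique that Shallit has used for other problems \cite{Sh11,Sh26}. What we add is the induction in Proposition~\ref{p:tail} and the argument for uniqueness.

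After fixing notation, we prove the theorem in Section~\ref{s:max} and recover the explicit formula for the maximum. Section~\ref{ss:larger} points out the step that fails for larger exponents.

\subsection{Definitions and notation}

All words are over $\{0,1\}$. Infinite words are set in boldface and indexed from zero, as in $\bu=u_0u_1u_2\cdots$. A bar denotes the \emph{complement}, which exchanges $0$ and $1$. The number of distinct length-$n$ factors of $\bu$ is written $p_{\bu}(n)$; it is unchanged by complementation. The \emph{tail} of $\bu$ is $\sigma\bu=u_1u_2\cdots$. Clearly
\begin{equation}\label{e:tail}
p_{\bu}(n)\le 1+p_{\sigma\bu}(n),
\end{equation}
with equality exactly when the length-$n$ prefix of $\bu$ does not occur in $\sigma\bu$.

An \emph{overlap} is a word of length $2q+1$ with period $q\ge1$, and a word is \emph{overlap-free} if none of its factors is an overlap. A \emph{double} is an occurrence of $00$ or $11$; its position is that of its first letter. Since $01010$ and $10101$ are overlaps, an overlap-free word of length at least $5$ contains a double.

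Let $\mu$ be the morphism $0\mapsto01$, $1\mapsto10$. The word $\mu(\bv)$ is a product of the \emph{blocks} $\mu(v_i)$, so its doubles can occur only at odd positions. We write $\varphi(\bv)$ for the word obtained from $\mu(\bv)$ by complementing its first letter. Finally, for $n\ge1$ we put
$$
n_0=\lceil n/2\rceil,\qquad n_1=\lfloor n/2\rfloor+1 .
$$
An occurrence of a length-$n$ factor in $\mu(\bv)$ meets $n_0$ blocks if its position is even, and $n_1$ blocks if its position is odd.

\section{The maximum over all overlap-free words}\label{s:max}

The twisted Thue-Morse word $\tw=t'_0t'_1t'_2\cdots=0010011010010110\cdots$ has as its $i$'th letter the parity of the number of zeros in the binary expansion of $i$, the expansion of $0$ being empty. Thus $t'_0=0$ and
\begin{equation}\label{e:def}
t'_{2i+1}=t'_i\quad(i\ge0),\qquad t'_{2i}=\ov{t'_i}\quad(i\ge1).
\end{equation}
Let $\bs=\sigma\tw$ be its tail. By \eqref{e:def},
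\begin{equation}\label{e:s}
\bs=0\,\mu(\ov{\bs})=0100110100101100\cdots .
\end{equation}

\begin{theorem}\label{t:main}
The word $\tw$ is overlap-free, and every infinite overlap-free binary word $\bu$ satisfies $p_{\bu}(n)\le p_{\tw}(n)$ for all $n\ge0$. If equality holds for all $n$, or merely for all $n=2^k+1$ with $k\ge2$, then $\bu=\tw$ or $\bu=\ov{\tw}$.
\end{theorem}

We begin with the three standard lemmas.

\begin{lemma}\label{l:parent}
For every infinite overlap-free word $\bu$ there is an overlap-free word $\bv$ such that $\bu$ is one of $\sigma\mu(\bv)$, $\mu(\bv)$, $\varphi(\bv)$. In each case $\sigma\bu$ is a suffix of $\sigma\mu(\bv)$.
\end{lemma}

\begin{proof}
Suppose consecutive doubles of $\bu$ occur at positions $i$ and $j$, where $1\le i<j$. The word $u_{i+1}\cdots u_j$ has no double, so $j-i\le4$. If $j-i=1$, we get an overlap $aaa$. If $j-i=3$, we get a factor $aa\bar aaa$. Both of its neighboring letters, which exist because $i\ge1$, must be $\bar a$, and this gives the overlap $\bar aaa\bar aaa\bar a$. Hence all doubles at positive positions have the same parity.

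It follows that $\bu=a\mu(\bw)$ or $\bu=ba\mu(\bw)$ for some letters $a,b$ and some word $\bw$. Put $\bv=\bar a\bw$. Then $\mu(\bv)=\bar aa\mu(\bw)$, so $\bu$ has one of the three stated forms. An overlap of period $q$ in $\bv$ would give a factor of $\mu(\bv)$ with length $4q+2$ and period $2q$. Removing the first letter of this factor leaves an overlap in $\sigma\mu(\bv)$, which is a suffix of $\bu$. So $\bv$ is overlap-free.
\end{proof}

\begin{lemma}\label{l:count}
For every infinite word $\bw$ and every $n\ge1$ we have
$p_{\mu(\bw)}(n)\le p_{\bw}(n_0)+p_{\bw}(n_1)$.
Equality holds if $n\ge5$ and $\mu(\bw)$ is overlap-free.
\end{lemma}

\begin{proof}
Either letter of a block determines that block. So the length-$n$ factors occurring at even positions of $\mu(\bw)$ are in bijection with the length-$n_0$ factors of $\bw$, and those occurring at odd positions are in bijection with the length-$n_1$ factors. Under the extra hypotheses each length-$n$ factor contains a double, and therefore cannot occur at positions of both parities.
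\end{proof}

\begin{lemma}\label{l:free}
The word $\tw$ is overlap-free.
\end{lemma}

\begin{proof}
Suppose $t'_i\cdots t'_{i+2q}$ is an overlap of period $q$, with $q$ as small as possible. Since $t'_q\ne t'_{2q}$, we have $i\ge1$. If $q$ is even, then $t'_it'_{i+2}\cdots t'_{i+2q}$ is an overlap of period $q/2$. By \eqref{e:def}, this word or its complement is a factor of $\tw$, contrary to the choice of $q$. Now let $q$ be odd. For $i\le j<i+q$, the two-letter factors at positions $j$ and $j+q$ are equal. One of these positions is even and positive, so $t'_j\ne t'_{j+1}$ by \eqref{e:def}. Thus $t'_i\cdots t'_{i+q}$ alternates, and $t'_i\ne t'_{i+q}$, a contradiction.
\end{proof}

The next lemma supplies the base of the induction and the recurrence for $\bs$.

\begin{lemma}\label{l:s}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\bv$ be an infinite overlap-free word. Its factors of length at most $4$ occur in $\bs$. The factors of $\mu(\bv)$ of length at most $7$ occur in $\mu(\ov{\bs})$, and hence in $\bs$.
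\item[(b)] For $n\ge5$ we have $p_{\tw}(n)=1+p_{\bs}(n)$.
\item[(c)] For $n\ge8$ we have $p_{\bs}(n)=1+p_{\bs}(n_0)+p_{\bs}(n_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ten words of length $4$ avoid $000$ and $111$, namely $0010$, $0011$, $0100$, $0101$, $0110$ and their complements. All ten appear in the prefix shown in \eqref{e:s}, so they occur in both $\bs$ and $\ov{\bs}$. For the second claim, a factor of $\mu(\bv)$ of length at most $7$ meets at most four blocks.

(b) By \eqref{e:s}, the doubles of $\bs$ are at even positions. So the prefix $00100$ of $\tw$, whose doubles are at distance $3$, does not occur in $\bs$. Hence \eqref{e:tail} is an equality for $\tw$ when $n\ge5$.

(c) An occurrence of the prefix $01001101$ of $\bs$ in $\mu(\ov{\bs})$ would have to be cut into blocks as $0|10|01|10|1$. Then $\ov{\bs}$ would contain $11011$ and $\bs$ would contain $00100$, which we have just excluded. Hence $p_{\bs}(n)=1+p_{\mu(\ov{\bs})}(n)$ for $n\ge8$. As $\mu(\ov{\bs})$ is a suffix of $\tw$, it is overlap-free, and the equality case of Lemma~\ref{l:count} applies.
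\end{proof}

Parts (b) and (c) together give
\begin{equation}\label{e:rec}
p_{\tw}(n)=p_{\tw}(n_0)+p_{\tw}(n_1)\qquad(n\ge9).
\end{equation}
We can now carry out the main step.

\begin{proposition}\label{p:tail}
Every infinite overlap-free word $\bu$ satisfies $p_{\sigma\bu}(n)\le p_{\bs}(n)$ for all $n\ge0$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\bu$ at once. Take $\bv$ from Lemma~\ref{l:parent}, so that $\sigma\bu$ is a suffix of $\sigma\mu(\bv)=\ov{v_0}\,\mu(\sigma\bv)$. For $n\le7$ the claim follows from Lemma~\ref{l:s}(a). For $n\ge8$ we have $n_0,n_1<n$, and
\begin{align*}
p_{\sigma\bu}(n)&\le 1+p_{\mu(\sigma\bv)}(n) &&\text{by \eqref{e:tail}, applied to $\sigma\mu(\bv)$,}\\
&\le 1+p_{\sigma\bv}(n_0)+p_{\sigma\bv}(n_1) &&\text{by Lemma~\ref{l:count},}\\
&\le 1+p_{\bs}(n_0)+p_{\bs}(n_1) &&\text{by induction, applied to $\bv$,}\\
&=p_{\bs}(n) &&\text{by Lemma~\ref{l:s}(c).}\qedhere
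\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion is Lemma~\ref{l:free}. The bound holds for $n\le4$ by Lemma~\ref{l:s}(a). For $n\ge5$, Proposition~\ref{p:tail} and Lemma~\ref{l:s}(b) give
$$
p_{\bu}(n)\le1+p_{\sigma\bu}(n)\le1+p_{\bs}(n)=p_{\tw}(n).
$$

For uniqueness, let $M=\{2^k+1 : k\ge2\}$. Call an infinite overlap-free word $\bu$ \emph{extremal} if $p_{\bu}(m)\ge p_{\tw}(m)$ for all $m\in M$. Let $\bu$ be extremal and take $\bv$ from Lemma~\ref{l:parent}. By Lemma~\ref{l:s}(a) and (b),
$$
p_{\mu(\bv)}(5)\le p_{\bs}(5)<p_{\tw}(5)\le p_{\bu}(5).
$$
So $\bu$ is neither $\mu(\bv)$ nor $\sigma\mu(\bv)$, which leaves $\bu=\varphi(\bv)$. If $m\in M$, then $n=2m-1$ is also in $M$, and $n_0=n_1=m$. By \eqref{e:rec}, \eqref{e:tail}, and Lemma~\ref{l:count},
$$
2p_{\tw}(m)=p_{\tw}(n)\le p_{\bu}(n)\le1+p_{\mu(\bv)}(n)\le1+2p_{\bv}(m).
$$
Complexities are integers, so $p_{\bv}(m)\ge p_{\tw}(m)$. Thus $\bv$ is extremal as well.

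Repeating this step, for each $k$ we can write $\bu=\varphi^k(\bw)$ for some word $\bw$. The map $\varphi$ complements the first letter, so $u_0$ and $k$ determine $w_0$. In turn, $w_0$ determines the first $2^k$ letters of $\varphi^k(\bw)$. Hence an extremal word is determined by its first letter. The words $\tw$ and $\ov{\tw}$ are extremal and begin with different letters, so there are no others.
\end{proof}

\begin{remark}
The same induction applied to $\bu$ instead of $\sigma\bu$ gives $p_{\bu}(n)\le 1+p_{\bv}(n_0)+p_{\bv}(n_1)$, which misses \eqref{e:rec} by one. Passing to tails removes this loss, because the extra $1$ is present in the recurrence for $\bs$.
\end{remark}

\begin{remark}
Step (iii) of the proof in \cite{SS} compares the extra special factors of $\bu$ and $\tw$ position by position, and it is not correct as stated. The factor $0011010010110$ of length $13$, listed there at position $3$ of $\tw$, is also an extra special factor of the overlap-free word $\bs$. It first occurs in $\bs$ at position $2$, where (iii) claims a length of at least $14$. The proof above makes no such comparison, and it confirms the theorem in full.
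\end{remark}

The recurrence also yields the explicit formula found in \cite{SS}.

\begin{corollary}
Let $h=2^j$ with $j\ge0$. Then
$$
p_{\tw}(n+1)=
\begin{cases}
4n-3h,&\text{if } 4h\le n\le6h;\\
3n+3h,&\text{if } 6h\le n\le7h;\\
2n+10h,&\text{if } 7h\le n\le8h.
\end{cases}
$$
\end{corollary}

\begin{proof}
We have $p_{\bs}(3)=6$ and $p_{\bs}(4)=10$. Since $\bs$ is a suffix of $\mu(\ov{\tw})$, Lemmas~\ref{l:s}(a) and~\ref{l:count} give $p_{\bs}(n)=p_{\bs}(n_0)+p_{\bs}(n_1)$ for $n=5,6,7$. With Lemma~\ref{l:s}(b) and (c), this produces the table below and settles the case $h=1$.

For the inductive step, put $f(n)=p_{\tw}(n+1)$. By \eqref{e:rec}, $f(n)=f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)$ for $n\ge8$. If $h\ge2$ and $n$ lies in one of the three intervals, then $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ lie in the corresponding interval for $h/2$. Adding the two formulas gives the claim.
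\end{proof}

\begin{center}
\begin{tabular}{c|cccccccccccccc}
$n$&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\
\hline
$p_{\bs}(n)$&1&2&4&6&10&12&16&20&23&25&29&33&37&41\\
$p_{\tw}(n)$&1&2&4&6&10&13&17&21&24&26&30&34&38&42
\end{tabular}
\end{center}

\subsection{Larger exponents}\label{ss:larger}

Shallit and Shur also showed that no word has maximum complexity among the infinite $(7/3)$-power-free binary words. It is easy to see where our argument breaks down for that class. The first paragraph of the proof of Lemma~\ref{l:parent} remains valid, since every overlap used there has exponent at least $7/3$. However, the word $\bv$ need not be $(7/3)$-power-free. For example, one of the $(7/3)$-power-free words considered in \cite{SS} has the form $0\,\mu(00)\,\mu^2(101\cdots)$. It equals $\sigma\mu(\bv)$ for a word $\bv$ beginning with the $(7/3)$-power $1001001$, so the inductive hypothesis cannot be applied to $\bv$.

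\end{document}
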